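\documentclass{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{definition}[theorem]{Definition}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}
\title{Cyclically 4-edge-connected Graphs without a spanning Kotzig Subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Kotzig graph is a cubic graph with a 3-edge-colouring in which any two colours form a Hamiltonian cycle.
H\"aggkvist and Markstr\"om conjectured in 2006 that every 3-connected cubic graph is spanned by a subdivision of a Kotzig graph.
Hoffmann-Ostenhof found counterexamples with non-trivial 3-edge-cuts and left open the cyclically 4-edge-connected case, which is the one relevant for cycle double covers.

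We show that the conjecture fails in this case too.
It also fails if we allow a Kotzig frame, whose components are even cycles and Kotzig subdivisions of even order, with any bounded number of the latter:
there are snarks of arbitrarily large order~$n$ in which every Kotzig frame has more than $n/870$ components that are not cycles.
A second construction shows that the number of degree~3 vertices in a component cannot be bounded either.
This gives a negative answer to a problem of Fleischner, H\"aggkvist, and Hoffmann-Ostenhof from 2019.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}
A \emph{Kotzig graph} is a cubic graph with a proper 3-edge-colouring such that the union of any two colour classes is a Hamiltonian cycle.
Parallel edges are permitted here, so the smallest example is the \emph{$\theta$-graph}, which has two vertices and three edges between them.
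The following statement was conjectured for all 3-connected cubic graphs by H\"aggkvist and Markstr\"om~\cite{HM06}.
Hoffmann-Ostenhof~\cite{Ost12} disproved that version and pointed out that the case below remains open, see also \cite[Conjecture~1.3]{YZ12} and the footnote to it.
\begin{conjecture}
\label{conj:kotzig}
Every cyclically 4-edge-connected cubic graph has a spanning subgraph that is a subdivision of a Kotzig graph.
\end{conjecture}
Throughout, a graph counts as a subdivision of itself.

The conjecture originates in the study of cycle double covers, whose existence reduces to cyclically 4-edge-connected cubic graphs.
Goddyn~\cite{God88} and H\"aggkvist and Markstr\"om~\cite{HM06} proved that a spanning Kotzig subdivision yields such a cover.
Later results admit disconnected spanning subgraphs, for which we use the following terms.
\begin{definition}
\label{def:frame}
A \emph{frame} of a cubic graph is a spanning subgraph~$F$ whose components are 2-edge-connected and have even order.
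The vertices of degree~3 in~$F$ are its \emph{branch vertices}.
If every component of~$F$ is a cycle or a subdivision of a Kotzig graph, then $F$ is a \emph{Kotzig frame} and the components of the second kind are its \emph{K-components}.
\end{definition}

Some authors do not require the components of a frame to be 2-edge-connected, but this makes no difference for Kotzig frames.
A spanning Kotzig subdivision is a Kotzig frame with one K-component.
Any Kotzig frame with at most one K-component gives a cycle double cover~\cite{HM06}, and Ye and Zhang~\cite{YZ12} extended this to the wider class of semi-Kotzig graphs.
In 2019, Fleischner, H\"aggkvist, and Hoffmann-Ostenhof~\cite{FHH19} showed that two K-components can be handled as well.
They conjectured that every cyclically 4-edge-connected cubic graph has a Kotzig frame and asked, in their Problem~1, whether cycles and subdivisions of the $\theta$-graph always suffice as its components.
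Ye and Zhang~\cite{YZ12} observed that Conjecture~\ref{conj:kotzig} becomes true if Kotzig graphs are replaced by arbitrary connected 3-edge-colourable cubic graphs.
In the negative direction, Hoffmann-Ostenhof~\cite{Ost12} proved that no finite list of 2-connected graphs provides, up to subdivision, the components of a frame in every 3-connected cubic graph.
We are not aware of any earlier negative result for cyclically 4-edge-connected graphs.

Recall that a \emph{snark} is a cyclically 4-edge-connected cubic graph of girth at least~5 that is not 3-edge-colourable.
Our main result is the following.
\begin{theorem}
\label{thm:many}
For every $k\geq 1$ there is a snark of order $870k$ in which every Kotzig frame has at least $k+1$ K-components.
In particular, Conjecture~\ref{conj:kotzig} is false.
\end{theorem}
We also show that the size of the K-components cannot be bounded.
\begin{theorem}
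\label{thm:large}
For every $t\geq 1$ there is a snark of order $80t+50$ in which every frame has a component with at least $t/2$ branch vertices.
\end{theorem}
The case $t=5$ answers Problem~1 of~\cite{FHH19} in the negative.
Letting $t$ grow extends Hoffmann-Ostenhof's result on finite lists to snarks.
We do not settle whether a Kotzig frame always exists when neither the number nor the size of its K-components is restricted.

Both proofs replace edges of a small cubic graph by long chains of pieces of the Petersen graph, which we call pipes.
A Kotzig frame induces a flow on the small graph, and a pipe on which this flow vanishes traps all branch vertices of some K-component.
Pipes are defined in Section~\ref{sec:pipes}, where we also check the connectivity of the resulting graphs.
Section~\ref{sec:frames} describes how a frame behaves inside a pipe, from which we deduce Theorem~\ref{thm:many} in Section~\ref{sec:proof}.
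The construction for Theorem~\ref{thm:large} uses parity in place of flows and is given in Section~\ref{sec:large}.

\section{Pipes and their Assembly}
\label{sec:pipes}
All graphs are finite and loopless.
For a set $S$ of vertices of a graph~$G$, we write $G[S]$ for the subgraph it induces and $\delta(S)$ for the set of edges with exactly one end in~$S$.
A cubic graph is \emph{cyclically 4-edge-connected} if no set of at most three edges separates two cycles.

Let $\Gamma=\mathbb Z_2\times\mathbb Z_2$.
A \emph{flow} on $G$ is a map $\varphi\colon E(G)\to\Gamma$ such that the values of the edges at each vertex sum to~$0$.
For a set $D$ of edges, $\varphi(D)$ denotes the sum of their values.
Adding up the conditions at the vertices of a set~$S$ gives
\begin{equation}
\label{eq:cut}
\varphi(\delta(S))=0.
\end{equation}
Three non-zero elements of $\Gamma$ sum to~$0$ exactly when they are distinct.
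We therefore use them as our three colours, so that the proper 3-edge-colourings of a cubic graph are its flows without zeros.

We denote the Petersen graph by~$P$ and use four standard facts about it, see~\cite{HS93}.
It is not 3-edge-colourable, it is not Hamiltonian, it has girth~5, and at least four edges leave any set of between two and eight of its vertices.

Our building blocks are the two halves of Isaacs' dot product~\cite{Isa75} of $P$ with itself.
Each has two vertices of degree~2 on its left and two on its right, so they can be lined up in any order.
\begin{definition}
\label{def:pipe}
Fix an edge $xy$ and two disjoint edges $e,f$ of~$P$.
\begin{itemize}
\item The \emph{block} $A$ is $P-\{x,y\}$.
Its \emph{left terminals} are the two remaining neighbours of~$x$ and its \emph{right terminals} are those of~$y$.
\item The \emph{block} $B$ is obtained from $P$ by deleting the edges $e$ and~$f$.
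Its left terminals are the ends of~$e$ and its right terminals are the ends of~$f$.
\end{itemize}
Let $w$ be a word of length $t\geq 1$ in the letters $A$ and~$B$.
A \emph{pipe of type~$w$} in a cubic graph is a sequence $X_1,\ldots,X_t$ of disjoint induced copies of the blocks listed in~$w$ such that, for $0<i<t$, a set $D_i$ of two edges matches the right terminals of~$X_i$ to the left terminals of~$X_{i+1}$.
We require that the two edges leaving $X_1$ at its left terminals and the two edges leaving $X_t$ at its right terminals end outside the pipe, and denote these pairs by $D_0$ and~$D_t$.
The sets $D_0,\ldots,D_t$ are the \emph{joints} of the pipe.
\end{definition}

A pipe is sketched in Figure~\ref{fig:pipe}.
In both blocks the four terminals are distinct, and two terminals on the same side are not adjacent.
Moreover, any two joints form an edge cut:
\begin{equation}
\label{eq:joints}
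D_i\cup D_j=\delta\bigl(V(X_{i+1})\cup\cdots\cup V(X_j)\bigr)\quad\text{for } 0\leq i<j\leq t.
\end{equation}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[thick]
\foreach \i in {0,...,6}{
  \draw (1.6*\i-0.35,0.22) -- (1.6*\i+0.35,0.22);
  \draw (1.6*\i-0.35,-0.22) -- (1.6*\i+0.35,-0.22);
  \node at (1.6*\i,-0.75) {$D_{\i}$};
}
\foreach \i/\n in {0/A,1/B,2/A,3/B,4/A,5/B}{
  \draw[rounded corners] (1.6*\i+0.35,-0.45) rectangle (1.6*\i+1.25,0.45);
  \node at (1.6*\i+0.8,0) {$\n$};
}
\end{tikzpicture}
\caption{A pipe of type $ABABAB$ and its seven joints.}
\label{fig:pipe}
\end{figure}

To put a pipe in the place of an edge, we have to make room for one more edge at each of its ends.
We do so by expanding vertices into cycles.
Replacing the edges and vertices of a graph by larger pieces in this way is the idea behind Kochol's superposition~\cite{Koc96}.
\begin{definition}
\label{def:assembly}
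Let $R$ be a simple cubic graph, let $T\subseteq E(R)$, and let $w$ be a non-empty word in $A$ and~$B$.
The cubic graph $R[T,w]$ is obtained as follows.
\begin{itemize}
\item Each vertex $v$ is replaced by a cycle $C_v$ of length $3+d$, where $d$ is the number of edges of $T$ at~$v$.
\item Each edge $uv\notin T$ is replaced by one edge between $C_u$ and~$C_v$.
\item Each edge $uv\in T$ is replaced by a pipe of type~$w$ whose first joint ends on one of $C_u,C_v$ and whose last joint ends on the other.
\end{itemize}
This is done in such a way that every vertex of every cycle $C_v$ receives exactly one new edge.
\end{definition}

The definition leaves some choices open, none of which affects our arguments.
We use it in two situations, and in both the result has the connectivity and girth of a snark.
\begin{lemma}
\label{lem:connectivity}
Suppose that
\begin{enumerate}[label=(\roman*),noitemsep]
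\item $R$ is 2-connected and $T=E(R)$, or
\item $R$ is the pentagonal prism and $T$ consists of the edges of its two 5-cycles.
\end{enumerate}
Then $G=R[T,w]$ is cyclically 4-edge-connected and has girth at least~5.
\end{lemma}
\begin{proof}
We call the blocks and the cycles $C_v$ the \emph{pieces} of~$G$.
Note that each $C_v$ has length 5 or~6.

We first show that
\begin{equation}
\label{eq:piece}
|\delta(Y)|\geq 4\quad\text{for every set $Y$ of at least two vertices of one piece.}
\end{equation}
In a cycle $C_v$, every vertex of $Y$ has an edge leaving the piece, and two more edges leave $Y$ unless it is the whole cycle.
In a block, $G[Y]$ is a subgraph of $P[Y]$, which settles the case $|Y|\leq 8$.
A set of nine vertices of~$B$ contains both ends of $e$ or of~$f$, so at least five edges leave it, and exactly four edges leave all of~$B$.

Next, every piece is 2-edge-connected.
For the cycles this is clear.
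If the vertices of a block were split into non-empty sets $Y$ and $Y'$ with at most one edge between them, then $|\delta(Y)|+|\delta(Y')|\leq 6$.
But this sum is at least~7 by~\eqref{eq:piece}.

Let $Q$ be the graph obtained by contracting every piece to a vertex, keeping parallel edges.
Then $Q$ is 4-edge-connected and $Q-q$ is 2-edge-connected for every vertex~$q$.
In case~(i), this holds because $Q$ arises from a subdivision of~$R$, which is 2-connected, by doubling all edges.
In case~(ii), $Q$ consists of two disjoint cycles with doubled edges that are joined by a matching of size~5, and both claims are immediate.

Now suppose that $|\delta(S)|\leq 3$ for a set $S$ such that $S$ and its complement both have at least two vertices.
Since $Q$ is 4-edge-connected, some piece~$X$ has vertices on both sides of this cut.
At least two edges of the cut lie in~$X$, so no other piece is split and at most one edge of the cut joins two other pieces.
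As $Q-X$ is 2-edge-connected, all other pieces lie on the same side.
Hence $S$ or its complement is contained in~$X$, contradicting~\eqref{eq:piece}.
Thus $G$ is cyclically 4-edge-connected.

Finally, no piece contains a cycle of length at most~4, and the edges between pieces form a matching.
A cycle of length at most~4 would therefore consist of two edges joining the same two pieces and one edge inside each of them.
These two joining edges form a joint, so the cycle would contain an edge between two terminals on the same side of a block.
There is no such edge.
\qed
\end{proof}

\section{Trapping Cycles in Pipes}
\label{sec:frames}
In this section, $G$ is a cubic graph and $F$ is a frame of~$G$.
We show that a pipe of type $ABABAB$ contains many branch vertices, and that some of them are cut off from the rest of~$G$ when the pipe carries no flow.

The first step rests on the well-known fact that the two blocks have opposite colouring behaviour.
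\begin{observation}
\label{obs:blocks}
Let $X_i$ be a block of a pipe, and let the edges with an end in $X_i$ be 3-coloured such that each vertex of $X_i$ sees all three colours.
If $X_i$ is a copy of~$A$, then each of $D_{i-1}$ and $D_i$ consists of two edges of the same colour.
If $X_i$ is a copy of~$B$, then each consists of two edges of different colours.
\end{observation}
\begin{proof}
Summing over the vertices of $X_i$ shows that the colours of $D_{i-1}$ and those of $D_i$ have the same sum~$g$.
If $X_i$ is a copy of $A$ and $g\neq 0$, we restore $x$ and $y$ and give $xy$ the colour~$g$.
If $X_i$ is a copy of $B$ and $g=0$, we restore $e$ and $f$ with the colours of $D_{i-1}$ and $D_i$, respectively.
Either way we obtain a 3-edge-colouring of~$P$, which is impossible.
\qed
\end{proof}

A frame without branch vertices is a 2-factor with even cycles and so gives a 3-edge-colouring.
Applying this locally yields the next lemma.
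\begin{lemma}
\label{lem:branch}
If two consecutive blocks of a pipe are copies of $A$ and~$B$, then one of them contains a branch vertex of~$F$.
\end{lemma}
\begin{proof}
Let $S$ be the set of vertices of the two blocks and suppose that all of them have degree~2 in~$F$.
Then every component of $F[S]$ is a path or a cycle.
The cycles are components of~$F$ and thus even.
Regard each edge of $\delta(S)$ as having only its end in~$S$.
We can then colour the edges of $F$ at $S$ alternately with two colours and give the third colour to the remaining edge at each vertex of~$S$.
Every vertex of $S$ sees all three colours, so by Observation~\ref{obs:blocks} the two edges of the joint between the blocks have both equal and different colours.
\qed
\end{proof}

For the second step, we record the colourings of all components of a frame in a single flow.
\begin{definition}
\label{def:colouring}
A \emph{colouring} of $F$ is a flow $\varphi$ on $G$ that is non-zero exactly on the edges of~$F$.
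For a non-zero $g\in\Gamma$, let $F_g$ be the subgraph formed by the edges whose value is neither $0$ nor~$g$.
A \emph{bicoloured cycle} is a component of some $F_g$ that contains a branch vertex of~$F$.
\end{definition}

A branch vertex sees all three colours, and at any other vertex the two edges of $F$ have the same colour.
Hence each $F_g$ is a disjoint union of cycles that covers all branch vertices.

Every Kotzig frame has a colouring with the following property.
\begin{equation}
\label{eq:kotzig}
\text{Each bicoloured cycle contains all branch vertices of its component.}
\end{equation}
To obtain it, give all edges of a cycle component the same colour.
In a K-component, take a colouring of the underlying Kotzig graph in which any two colours form a Hamiltonian cycle, and pass the colour of each edge on to the path that replaces it.

Let $\varphi$ be any colouring of~$F$.
By \eqref{eq:cut} and~\eqref{eq:joints}, the sum $\varphi(D_i)$ is the same for all joints of a pipe.
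We call it the \emph{value} of the pipe.
If the value is~$0$, then every joint is avoided by one of the three subgraphs~$F_g$, and there are too many joints for these subgraphs to be different.
\begin{lemma}
\label{lem:trap}
If a pipe of type $ABABAB$ has value~$0$, then some bicoloured cycle has all its vertices in this pipe.
\end{lemma}
\begin{proof}
The two edges of each joint have the same value.
For $i\in\{0,2,4,6\}$ we can thus choose a non-zero $g_i\in\Gamma$ such that both edges of $D_i$ have a value in $\{0,g_i\}$.
There are only three non-zero elements, so $g_i=g_j$ for two such indices $i<j$.
Call this element~$g$ and let $S$ be the set of vertices of $X_{i+1},\ldots,X_j$.
By~\eqref{eq:joints}, $F_g$ contains no edge of $\delta(S)$.

The blocks $X_{i+1}$ and $X_{i+2}$ are copies of $A$ and~$B$, so $S$ contains a branch vertex by Lemma~\ref{lem:branch}.
The component of $F_g$ through this vertex is a bicoloured cycle, and it cannot leave~$S$.
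\qed
\end{proof}

\section{Proof of the main Theorem}
\label{sec:proof}
It remains to choose a graph in which many pipes are forced to have value~$0$.
For $k\geq 1$, take $k$ disjoint copies of $P$ with one edge deleted, and let $a_i,b_i$ be the vertices of degree~2 in the $i$th copy.
Adding the \emph{links} $b_ia_{i+1}$, with indices taken modulo~$k$, gives a simple 2-connected cubic graph $R_k$ with $10k$ vertices and $15k$ edges.
In particular, $R_1=P$.
\begin{lemma}
\label{lem:zeros}
Every flow on $R_k$ is zero on at least $k$ edges.
\end{lemma}
\begin{proof}
All links have the same value by~\eqref{eq:cut}.
If this value is~$0$, we are done.
Otherwise each copy contains an edge of value~$0$, since giving the deleted edge $a_ib_i$ the value of the links would produce a 3-edge-colouring of~$P$ if it did not.
\qed
\end{proof}

We set
\[
G_k=R_k[E(R_k),ABABAB].
\]
This graph consists of $10k$ cycles of length~6 and $15k$ pipes with $3\cdot(8+10)=54$ vertices each, so its order is $870k$.
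It is cyclically 4-edge-connected and has girth at least~5 by Lemma~\ref{lem:connectivity}, and it is not 3-edge-colourable by Observation~\ref{obs:blocks}.
Thus $G_k$ is a snark.
\begin{lemma}
\label{lem:many}
For every colouring of a frame of~$G_k$, at least $k$ pipes contain a bicoloured cycle.
\end{lemma}
\begin{proof}
Assign to each edge of $R_k$ the value of the pipe that replaces it.
For a vertex $v$ of~$R_k$, the cut $\delta(V(C_v))$ consists of one joint from each of the three pipes at~$v$.
By~\eqref{eq:cut}, the assignment is therefore a flow on~$R_k$.
Lemma~\ref{lem:zeros} provides $k$ pipes of value~$0$, and Lemma~\ref{lem:trap} applies to each of them.
\qed
\end{proof}

Theorem~\ref{thm:many} now follows quickly.
\begin{proof}
Let $F$ be a Kotzig frame of $G_k$ and take a colouring of $F$ that satisfies~\eqref{eq:kotzig}.
Choose $k$ pipes as in Lemma~\ref{lem:many}.
Each contains a bicoloured cycle and thus, by~\eqref{eq:kotzig}, all branch vertices of some K-component.
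The pipes are disjoint, so these $k$ components are distinct.
As $G_k$ has $15k$ pipes, there is one that we have not chosen.
By Lemma~\ref{lem:branch} it contains a branch vertex, which belongs to a further K-component.
Hence $F$ has at least $k+1$ K-components.

A spanning subdivision of a Kotzig graph would be a Kotzig frame with only one K-component, so $G_k$ has none.
\qed
\end{proof}

The snark $G_1$ therefore satisfies neither Conjecture~\ref{conj:kotzig} nor the hypothesis of the theorem in~\cite{HM06} on Kotzig frames with one K-component.
Likewise, $G_2$ is not covered by the result of~\cite{FHH19} for two K-components.

Lemma~\ref{lem:many} does not use the Kotzig property, which gives a little more.
\begin{corollary}
\label{cor:kempe}
If a subdivision of a connected cubic graph $H$ spans~$G_k$, then every proper 3-edge-colouring of $H$ has at least $k$ cycles that use only two colours.
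\end{corollary}
\begin{proof}
Every edge of a 3-edge-coloured cubic graph lies on a cycle, so the subdivision is a frame.
It inherits a colouring from~$H$ whose bicoloured cycles are the subdivisions of the two-coloured cycles of~$H$.
Now apply Lemma~\ref{lem:many}.
\qed
\end{proof}
So, while a spanning subdivision of a 3-edge-colourable graph always exists~\cite{YZ12}, it can be forced to have linearly many two-coloured cycles, compared with three in a Kotzig graph.
This also rules out the switchable-CDC graphs of~\cite{HM06}, which have a colouring with at most four such cycles, as a replacement for Kotzig graphs in Conjecture~\ref{conj:kotzig}.
It does not rule out semi-Kotzig graphs, for which the number is unbounded.

\section{Constructing Snarks whose Frames need a large Component}
\label{sec:large}
The K-components found in the previous section may all be small.
To force a large one, we use pipes made of copies of $A$ only and place a set of odd order between them.
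Such chains of blocks were used before to obtain cubic graphs whose spanning trees have many leaves, see~\cite{GOVW19}.
For frames, their useful feature is that parity can only pass through a block at the cost of a branch vertex.

Let $F$ be a frame of a cubic graph and let $X_i$ be a block of a pipe.
The components of $F[V(X_i)]$ are the \emph{parts} of~$X_i$.
A part is \emph{attached on the left} if it is incident to an edge of $F$ in~$D_{i-1}$, and \emph{attached on the right} if it is incident to an edge of $F$ in~$D_i$.
We say that $F$ \emph{crosses} $X_i$ if some part is attached on both sides.
\begin{lemma}
\label{lem:cross}
Let $X_i$ be a copy of~$A$.
\begin{enumerate}[label=(\roman*),noitemsep]
\item If $F$ does not cross $X_i$, then all parts of $X_i$ have even order.
\item If $F$ crosses $X_i$, then $X_i$ contains a branch vertex whose component in $F$ has an edge in $D_{i-1}\cup D_i$.
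\end{enumerate}
\end{lemma}
\begin{proof}
We identify $X_i$ with $P-\{x,y\}$.
A part that is attached on neither side is a component of~$F$.
It contains a cycle and has even order, so it has at least six vertices.

Suppose that $F$ does not cross $X_i$ and consider a part that is attached on the left.
It is incident to two edges of $F$ in $D_{i-1}$, since a single one would be a bridge of~$F$.
Together with $x$, it thus forms a subgraph of $P$ of minimum degree at least~2, which contains a cycle.
Hence the part has at least four vertices, and the same holds for a part attached on the right.
The block has eight vertices, so it consists of a single part or of two parts of order~4.
This proves~(i).

Now suppose that $F$ crosses $X_i$ and that (ii) fails.
Then all vertices of attached parts have degree~2 in~$F$.
Each attached part is therefore a path that is continued at both ends by an edge of $D_{i-1}\cup D_i$.
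One of these paths runs from a left to a right terminal.
It forms a cycle of $P$ together with $x$ and~$y$, so it has at least three vertices.
This leaves no room for a part that is not attached.

If the path is the only part, then the cycle just described is a Hamiltonian cycle of~$P$.
Otherwise there is exactly one more part, a path between the other left terminal and the other right terminal.
Joining the two paths through $x$ on the left and through $y$ on the right again gives a Hamiltonian cycle of~$P$.
Both cases are impossible.
\qed
\end{proof}

The branch vertices provided by~(ii) cannot be spread over many components.
\begin{lemma}
\label{lem:two}
If $F$ crosses every block of a pipe, then at most two components of $F$ have an edge in a joint of this pipe.
\end{lemma}
\begin{proof}
Components of $F$ have no bridges.
By~\eqref{eq:joints}, a component with exactly one edge in some joint therefore has an edge in every joint.

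Suppose that there is such a component~$K$.
Any other component that meets a joint has exactly one edge in it, as $K$ takes the other one.
So all components in question meet $D_0$, and there are at most two of them.

If there is no such~$K$, then every component that meets a joint contains both of its edges.
Since $X_i$ is crossed, $D_{i-1}$ and $D_i$ then lie in the same component for every~$i$.
Thus one component contains all joints.
\qed
\end{proof}

Let $R$ be the pentagonal prism and let $T$ be the set of edges of its two 5-cycles.
For $t\geq 1$ we set
\[
G'_t=R[T,A^t],
\]
where $A^t$ is the word of length $t$ in the letter~$A$.
This graph consists of ten cycles of length~5 and ten pipes with $8t$ vertices each, so its order is $80t+50$.
We show that it has the properties claimed in Theorem~\ref{thm:large}.
\begin{proof}
Let $F$ be a frame of $G'_t$ and fix a vertex $v$ of~$R$.
The edges leaving $C_v$ are one joint from each of two pipes and a single further edge~$h$.
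We claim that $F$ crosses all blocks of one of these two pipes.

Assume otherwise and choose in each of the two pipes a block that is not crossed.
Let $S$ consist of the vertices of~$C_v$, the vertices of all blocks that lie between $C_v$ and a chosen block, and the vertices of those parts of the chosen blocks that are attached on the side facing~$C_v$.
The cycle has five vertices, each block has eight, and the parts have even order by Lemma~\ref{lem:cross}~(i).
Hence $|S|$ is odd.
None of the included parts is attached on its far side, so $h$ is the only edge of $\delta(S)$ that can belong to~$F$.
If it did, it would be a bridge of~$F$.
Consequently $S$ is the vertex set of a union of components of~$F$, all of which have even order, a contradiction.

So $F$ crosses all $t$ blocks of some pipe.
By Lemma~\ref{lem:cross}~(ii), each of these blocks contains a branch vertex whose component meets a joint.
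By Lemma~\ref{lem:two} there are at most two such components, and one of them has at least $t/2$ branch vertices.

In particular, every frame of $G'_t$ has a branch vertex.
Two colour classes of a 3-edge-colouring would form a frame without one, so $G'_t$ is not 3-edge-colourable.
By Lemma~\ref{lem:connectivity} it is a snark.
\qed
\end{proof}

A cycle has no branch vertices and a subdivision of the $\theta$-graph has two.
The snark $G'_5$ of order~450 thus has no frame whose components are all of these two kinds, which answers Problem~1 of~\cite{FHH19}.
More generally, for any finite list of 2-connected cubic graphs and all large~$t$, the snark $G'_t$ has no frame whose components are cycles or subdivisions of graphs on the list.

Both constructions depend on the 4-edge-cuts formed by pairs of joints.
We do not know whether Conjecture~\ref{conj:kotzig} holds for cyclically 5-edge-connected cubic graphs.

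\end{document}
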